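\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\setlist[enumerate]{leftmargin=*,label=\textup{(\arabic*)}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cone}{cone}
\newcommand*{\KK}{\textup{KK}}
\newcommand*{\K}{\textup K}
\newcommand*{\CONT}{\textup C}
\newcommand*{\Boot}{\mathfrak B}
\newcommand*{\Tri}{\mathfrak T}
\newcommand*{\MF}{\mathfrak M}
\newcommand*{\Lat}{\mathfrak L}
\newcommand*{\Cat}{\mathfrak C}
\newcommand*{\Dat}{\mathfrak D}
\newcommand*{\Face}{\mathcal F}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\Q}{\mathbb Q}
\newcommand*{\C}{\mathbb C}
\newcommand*{\F}{\mathbb F}
\newcommand*{\Zp}{\mathbb Z_{(p)}}
\newcommand*{\mm}{\mathfrak m}
\newcommand*{\into}{\rightarrowtail}
\newcommand*{\prto}{\twoheadrightarrow}
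\newcommand*{\defeq}{\mathrel{\vcentcolon=}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\begin{document}

\title[Finite invariants in equivariant bivariant K-theory]{Finite invariants
and Universal Coefficient Theorems in equivariant bivariant K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Homological algebra in a triangulated category gives a Universal Coefficient
Theorem once all objects have projective resolutions of length~$1$.  We ask
when this can be achieved on the equivariant bootstrap class of a finite
group~$G$ by an invariant that is represented by finitely many compact objects.

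It can be achieved if, for each prime~$p$, the Sylow $p$-subgroups of~$G$ are
cyclic of order at most~$p^2$.  Previously, this was known for cyclic groups of
square-free order.  We also show that the condition is necessary, unless the
Sylow $2$-subgroups are $\Z/8$ or $\Z/2\times\Z/2$.  In particular, we get a
complete answer for groups of odd order.
\end{abstract}

\maketitle

\section{Introduction}

The Universal Coefficient Theorem (UCT) of Jonathan Rosenberg and Claude
Schochet (\cite{RS}) computes Kasparov groups from K-theory.  Ralf Meyer and
Ryszard Nest prove a version for any homological ideal in a triangulated
category (\cite[Theorem 4.4]{MN}).  It applies to an object that has a
projective resolution of length~$1$ and no non-zero maps to contractible
objects.  The difficulty in applications is to find an ideal for which such
resolutions exist.  Here we study when this is possible in the Kasparov
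category~$\KK^G$ of a finite group~$G$.

Let~$C$ be a compact object of the equivariant bootstrap class~$\Boot^G$.  It
defines a functor $F\defeq\KK^G_*(C,-)$ to $\Z/2$-graded right modules over the
ring $\Lambda\defeq\KK^G_*(C,C)$.  We say that~$C$ \emph{yields a UCT} if there
are natural exact sequences
\begin{equation}\label{eq:UCT}
  \Ext^1_\Lambda(F\Sigma A,FB)\into\KK^G(A,B)\prto\Hom_\Lambda(FA,FB)
\end{equation}
for all $A\in\Boot^G$ and $B\in\KK^G$, where the second map is induced by~$F$.
We say that~$G$ has a \emph{finite UCT} if some~$C$ yields a UCT.  Since~$C$ may
be a direct sum, this allows us to combine any finite number of invariants.
Without a finiteness condition the question is not interesting: the class of all
compact objects always gives a UCT (see~\cite{DSS}).

Manuel K\"ohler found a finite UCT for~$\Z/p$ (\cite{Koehler}).  Ivo
Dell'Ambrogio, Greg Stevenson and Jan \v S\v tov\'\i\v cek relate such theorems
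to Gorenstein homological algebra (\cite{DSS}).  Meyer and George Nadareishvili
treat all finite groups after inverting the group order (\cite{MNa1}), and they
recently extended K\"ohler's theorem to cyclic groups of square-free order
(\cite{MNa2}).  As far as we know, no finite UCT was known for any other finite
group, and none had been ruled out.

Our first result is that \emph{$G$ has a finite UCT if, for each prime~$p$, its
Sylow $p$-subgroups are cyclic of order at most~$p^2$}
(Theorem~\ref{the:positive}).  This covers $\Z/4$, all the groups~$\Z/p^2$, and
all groups of square-free order, Abelian or not.  It classifies outer actions of
these groups on stable Kirchberg algebras within the bootstrap class
(Corollary~\ref{cor:classify}).

Our second result goes in the opposite direction.  \emph{If~$G$ has a finite
UCT, then its Sylow $p$-subgroups for odd~$p$ are cyclic of order at most~$p^2$,
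and its Sylow $2$-subgroups are cyclic of order at most~$8$ or isomorphic to
$\Z/2\times\Z/2$} (Theorem~\ref{the:negative}).  No assumption is made on the
compact object~$C$ here.

The condition in the first result says that $\Z[G]$ has only finitely many
indecomposable lattices (\cite{Jones}).  The groups excluded by the second are
those with a Sylow subgroup of wild integral representation type
(\cite{Dieterich}).  Our two theorems leave open only groups whose Sylow
$2$-subgroups are one of the two tame groups $\Z/8$ and $\Z/2\times\Z/2$.  We
have not been able to decide these cases.

For a cyclic $p$-group, we compare a part of~$\Boot^G$ with David Eisenbud's
matrix factorisations (\cite{Eisenbud}).  For~$\Z/p$, this gives K\"ohler's three
objects, and we follow him in studying torsion-free exact modules.
For~$\Z/p^2$, more objects are needed.  They come from lattices over a curve
singularity.  Several ideas from representation theory enter here.  We split off
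summands as in the rejection lemma of Drozd and Kirichenko (\cite{DK}), and we
look for a generator with short resolutions as in Maurice Auslander's work on
representation dimension (\cite{Auslander}).  Chains of overrings are used for a
similar purpose in~\cite{Leuschke}.  The work of Osamu Iyama and Michael Wemyss
on $cA_n$ singularities (\cite{IW}) guided our choice of objects.  The
obstruction adapts Steffen Oppermann's method of families of modules
(\cite{Oppermann}) to orders.

\section{Finite invariants on the bootstrap class}
\label{sec:prelim}

We first collect some facts about~$\Boot^G$.  Then we reformulate the problem in
terms of projective resolutions.  Throughout, $G$ is a finite group, and
$\add X$ is the class of retracts of finite direct sums of copies of~$X$.

\subsection{Compact objects}

The class~$\Boot^G$ is the localising subcategory generated by
$P_G\defeq\bigoplus_{H\subseteq G}\CONT(G/H)$ (\cite[Corollary 3.3]{MNa1}).  Its
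compact objects form the thick subcategory generated by~$P_G$.  They are
dualisable, and the Kasparov groups between them are finitely generated.
Induction and restriction are adjoint on both sides and satisfy the Mackey
formula.  For finite $G$-sets $U$ and~$V$, the group
$\KK^G_0(\CONT(U),\CONT(V))$ is the K-group of $G$-vector bundles on $U\times V$,
the Kasparov product is convolution, and $\KK^G_1(\CONT(U),\CONT(V))=0$.
See~\cite{DellAmbrogio} for these facts.

By \cite[Theorem 1.1]{MNa1}, the objects of~$\Boot^G$ on which $|G|$ is
invertible satisfy a UCT and are classified by arbitrary countable
$\Z/2$-graded modules over the hereditary ring
\begin{equation}\label{eq:hereditary}
  \prod_{H}\Z[1/|G|,\zeta_{|H|}]\rtimes N_G(H)/H.
\end{equation}
Here~$H$ runs through the conjugacy classes of cyclic subgroups,
and~$\zeta_n$ is a primitive $n$th root of unity.  In particular,
$\Lambda\otimes\Q$ is semisimple for any compact~$C$.  So the groups
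$\Ext^1_\Lambda$ between finitely generated modules are finite.

\begin{example}\label{exa:cyclic}
Let~$G$ be cyclic of order~$p^k$.  For $0\le j\le k$, let~$G_j$ be the subgroup
of order~$p^j$ and let $P_j\defeq\CONT(G/G_j)$.  A generator~$s$ of~$G$ and a
generator~$t$ of~$\hat G$ act centrally on these objects.  The projection
$G/G_{j-1}\to G/G_j$ gives morphisms $\iota_j\colon P_{j-1}\to P_j$ and
$\rho_j\colon P_j\to P_{j-1}$.  For $i\le j$, both $\KK^G_0(P_i,P_j)$ and
$\KK^G_0(P_j,P_i)$ are isomorphic to
\[
  \Z[s,t]\bigm/\bigl(t^{p^i}-1,\ s^{p^{k-j}}-1\bigr),
\]
with generators $\iota_j\dotsm\iota_{i+1}$ and $\rho_{i+1}\dotsm\rho_j$.  All
products are determined by
\[
  \iota_j\rho_j=\Phi_{p^j}(t),\qquad \rho_j\iota_j=\Phi_{p^{k+1-j}}(s),
\]
where~$\Phi_n$ is the $n$th cyclotomic polynomial.
\end{example}

\begin{lemma}\label{lem:duality}
For compact $X$ and~$Y$, there is a natural exact sequence
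\[
  \Ext\bigl(\KK^G_1(X,Y),\Z\bigr)\into\KK^G_0(Y,X)\prto
  \Hom\bigl(\KK^G_0(X,Y),\Z\bigr).
\]
\end{lemma}

\begin{proof}
Let $D\defeq G\ltimes(X^\vee\otimes Y)$, where~$X^\vee$ is the dual of~$X$.  The
Green--Julg Theorem and its dual give $\K_*(D)\cong\KK^G_*(X,Y)$ and
$\KK_0(D,\C)\cong\KK^G_0(Y,X)$.  Now apply the UCT of~\cite{RS} to~$D$.
\end{proof}

\subsection{Resolutions of length one}

The functor~$F$ is the universal exact functor for the ideal $\ker F$ (see
\cite[\S2]{MNa1}).  So projective resolutions of~$A$ correspond to projective
resolutions of the module~$FA$.  The first part of the next proposition is a
converse to the UCT in~\cite{MN}.

\begin{proposition}\label{pro:length}
Let~$C$ be compact.
\begin{enumerate}
\item If~$C$ yields a UCT, then $FA$ has projective dimension at most~$1$ for
  all $A\in\Boot^G$.
\item If $P_G\in\add C$ and $FX$ has projective dimension at most~$1$ for all
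  compact~$X$, then~$C$ yields a UCT.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Take an exact triangle $Y\xrightarrow{i}P\xrightarrow{q}A\to\Sigma Y$ with
$P$ projective and $Fq$ surjective.  Let $g\colon Y\to B$ satisfy $Fg=0$.  The
map $\Sigma^{-1}A\to Y$ lies in the Ext-term of~\eqref{eq:UCT}, so that its
composite with~$g$ vanishes by naturality.  Hence $g=hi$ for some
$h\colon P\to B$.  The map~$Fh$ descends to $FA\to FB$, and this lifts to
$h'\colon A\to B$.  Then $h=h'q$ because~$P$ is projective.  Thus $g=0$, which
shows that~$Y$ is projective.

(2) Let $A\in\Boot^G$.  The module~$FA$ is countable and~$\Lambda$ is Noetherian.
By adding generators and coning off kernels, we find compact objects
$X_1\to X_2\to\dotsb\to A$ with $FA=\varinjlim FX_n$.  Then~$FA$ has projective
dimension at most~$2$, and
\[
  \Ext^2_\Lambda(FA,M)\cong\varprojlim\nolimits^1\Ext^1_\Lambda(FX_n,M).
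\]
If~$M$ is free, the inverse system is a direct sum of copies of two fixed systems
of finite groups.  So it satisfies the Mittag-Leffler condition and its
$\varprojlim^1$ vanishes.  Since $\Ext^2_\Lambda(FA,-)$ is right-exact, it
vanishes identically.  Finally, $FB=0$ implies $\KK^G(A,B)=0$ because~$P_G$
generates~$\Boot^G$.  Now \cite[Theorem 4.4]{MN} applies.
\end{proof}

\subsection{Localisation and two-term complexes}

For a prime~$p$, let $\Tri_p(G)$ be the idempotent completion of the category of
compact objects with morphism groups $\KK^G_0(X,Y)\otimes\Zp$.  Tensoring with
the UHF algebra whose K-theory is~$\Zp$ identifies it with a thick subcategory
of~$\KK^G$.  Hence it is the homotopy category of a stable $\infty$-category
(\cite[Theorem 1.3]{BEL}).  We need this only for the following standard lemma.

\begin{lemma}\label{lem:two-term}
Let~$P$ be an object of a stable $\infty$-category with
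$\Hom(P,\Sigma^{\pm1}P)=0$.  Taking cones defines a fully faithful functor on
the homotopy category of two-term complexes $X^1\to X^0$ over $\add P$.  A
degreewise split extension of such complexes gives an exact triangle of their
cones.
\end{lemma}

\begin{proof}
Let $X$ and~$Y$ be the cones of $X^1\to X^0$ and $Y^1\to Y^0$.  Since
$\Hom(\Sigma X^1,Y^0)=0$, homotopy classes of maps between these two arrows in
the arrow $\infty$-category are the same as chain maps.  The map from their
mapping spectrum to that of $X$ and~$Y$ has fibre $\operatorname{map}(X^0,Y^1)$.
Since $\Hom(X^0,\Sigma Y^1)=0$, it is surjective on~$\pi_0$, and the kernel
consists of the null-homotopic chain maps.  The last claim holds because cones
preserve cofibre sequences.
\end{proof}

\section{Cyclic groups of order dividing \(p^2\)}
\label{sec:cyclic}

In this section, $G$ is cyclic of order~$p^k$ with $k\le2$, and
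$\Tri\defeq\Tri_p(G)$.  We keep the notation of Example~\ref{exa:cyclic}.  Our
goal is a class of objects, with only finitely many indecomposables, that
provides resolutions of length~$1$ in~$\Tri$.

\subsection{A model by matrix factorisations}

Let~$S$ be the localisation of $\Z[s,t]$ at $(p,s-1,t-1)$.  Define
\[
  f_0\defeq t-1,\qquad
  f_j\defeq\Phi_{p^j}(t)+\Phi_{p^{k+1-j}}(s)-p\quad(1\le j\le k),\qquad
  f_{k+1}\defeq s-1.
\]
For $1\le j\le k$, the elements $f_0,f_j,f_{k+1}$ generate the maximal ideal
of~$S$.

\begin{lemma}\label{lem:Oij}
If $a<b$, then $(f_a,f_b)=\bigl(\Phi_{p^a}(t),\Phi_{p^{k+1-b}}(s)\bigr)$ in~$S$.
\end{lemma}

\begin{proof}
Write $\varphi\defeq\Phi_{p^a}(t)$ and $\psi\defeq\Phi_{p^{k+1-b}}(s)$.  We have
$\Phi_{p^m}\equiv p \bmod \Phi_{p^l}$ for $l<m$.  Hence $f_a=\varphi+\mu\psi$ and
$f_b=\psi+\nu\varphi$ with $\mu\in\Z[s]$ and $\nu\in\Z[t]$.  Here $\mu=0$ if
$a=0$, and $\nu=0$ if $b=k+1$.  Otherwise, $\nu(1)=0$.  So $1-\mu\nu$ is
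invertible.
\end{proof}

Thus the rings $O_{ij}\defeq S/(f_i,f_j)$ for $i\neq j$ are reduced and free of
finite rank over~$\Zp$.  Different unordered pairs give disjoint sets of points
in characteristic~$0$.

For $I\subseteq\{0,\dotsc,k+1\}$, let $I^c$ be its complement and let
$f_I\defeq\prod_{i\in I}f_i$.  Let~$\MF$ be the homotopy category of matrix
factorisations of $f_0\dotsm f_{k+1}$ over~$S$.  It is the stable category of
maximal Cohen--Macaulay modules over $S/(f_0\dotsm f_{k+1})$ (\cite{Eisenbud}).
Let $M_I\in\MF$ be the module $S/(f_I)$.  Then $\Sigma M_I=M_{I^c}$, and $M_I=0$
if $I$ or~$I^c$ is empty.  Homomorphisms $M_I\to M_J$ are multiples of the map
$\gamma=\gamma_{JI}$ that multiplies by~$f_{J\setminus I}$.  Dividing out the
multiples of~$f_{I^c}$, we get
\begin{equation}\label{eq:Hom}
  \MF(M_I,M_J)=S/(f_{I\cap J},f_{I^c\cap J^c})\cdot\gamma_{JI},\qquad
  \gamma_{KJ}\gamma_{JI}=f_{(I\triangle J)\cap(J\triangle K)}\,\gamma_{KI}.
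\end{equation}
This module is filtered by the $O_{ij}$ with $i\in I\cap J$ and
$j\notin I\cup J$.  So it is torsion-free, and rationally it is their product.
The rationalisation of the category of the objects~$M_I$ therefore splits into
blocks, one for each \emph{ordered} pair $i\neq j$.  Let~$e_{ij}$ be the
corresponding central idempotent.  It is non-zero on~$M_I$ exactly when~$I$
belongs to
\[
  \Face_{ij}\defeq\{I\mid i\in I,\ j\notin I\}.
\]
For $I\in\Face_{ij}$, let $I^*\defeq\{i\}\cup(I^c\setminus\{j\})\in\Face_{ij}$.
Then $\MF(M_{I^*},M_I)=O_{ij}\cdot\gamma$.

\begin{lemma}\label{lem:Nakayama}
If $Y\in\Tri$ satisfies $\Tri(P_0,Y)=\Tri(P_0,\Sigma Y)=0$, then $Y=0$.
\end{lemma}

\begin{proof}
Let $H\subseteq G$ act on the plane~$\C$ by~$t$.  The Thom isomorphism identifies
evaluation at~$0$ with multiplication by $1-t$, up to a unit.  The action on
$\C\setminus\{0\}$ is free, so that the cone of $1-t$ is built from~$\CONT(H)$.
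Hence $1-t$ is invertible on $\KK^H_*(\C,Y)$.  This is a finitely generated
module over the local ring $\Rep(H)\otimes\Zp$, so it vanishes.
\end{proof}

\begin{proposition}\label{pro:model}
There is a fully faithful functor $M_I\mapsto L_I\in\Tri$ with
$L_{\{0,\dotsc,j\}}=P_j$ and $\Sigma L_I\cong L_{I^c}$.  For $I\in\Face_{ij}$, the
cone of $\gamma\colon L_{I^*}\to L_I$ is
$L_{I\setminus\{i\}}\oplus L_{I\cup\{j\}}$.
\end{proposition}

\begin{proof}
Let $P'_j\defeq M_{\{0,\dotsc,j\}}$.  For $i\le j$, the ring
$S/(f_0\dotsm f_i,f_{j+1}\dotsm f_{k+1})$ is torsion-free and has the same points
in characteristic~$0$ as the ring in Example~\ref{exa:cyclic}.  Both are reduced,
so they agree at~$p$.  Moreover, $\iota_j\rho_j=f_j$ and $\rho_j\iota_j=f_j$.  So
$P'\defeq\bigoplus P'_j$ and $P\defeq\bigoplus P_j$ have the same endomorphism
ring~$\Gamma$.  Neither has endomorphisms of odd degree.

Each~$M_I$ is the cone of a map in $\add P'$.  This is clear for~$P'_j$
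and~$\Sigma P'_j$.  For $a<b$, the cones of $\gamma\colon P'_a\to P'_b$ and
$\gamma\colon P'_b\to P'_a$ are $M_{\{a+1,\dotsc,b\}}$ and its suspension.  Only
$\{0,2\}$ and $\{1,3\}$ remain, for $k=2$.  For these we use the extensions
\[
  M_{\{0,1\}}\into M_{\{0\}}\oplus M_{\{0,1,2\}}\prto M_{\{0,2\}},\qquad
  M_{\{0,2\}}\into M_{\{0\}}\oplus M_{\{0,1,2\}}\prto M_{\{0,1\}},
\]
whose components are $\pm\gamma$.  Let~$L_I$ be the cone of the same two-term
complex in~$\Tri$.  Lemma~\ref{lem:two-term}, applied in both categories, gives
the fully faithful functor.

The $\Gamma$-modules $\Tri(P,L_I)$ and $\Tri(P,\Sigma L_I)$ are the cokernel and
kernel of this complex, so they are the same as in~$\MF$.  Hence
$\Tri(P,L_I)\cong\Tri(P,\Sigma L_{I^c})$.  The complex is a presentation of this
module, so the isomorphism lifts to a map $L_I\to\Sigma L_{I^c}$.  Let $0\in I$.
Then $\Tri(P_0,\Sigma L_I)\cong\Tri(P_0,L_{I^c})=0$ by~\eqref{eq:Hom}.  So the map
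is invertible by Lemma~\ref{lem:Nakayama}.  The case $0\notin I$ follows by
suspension.

Next let $A,B,C$ be a partition of $\{0,\dotsc,k+1\}$ into non-empty sets.  The
extension $M_A\into M_{A\cup B}\prto M_B$ gives a periodic sequence
\[
  M_A\to M_{A\cup B}\to M_B\to M_{B\cup C}\to M_C\to M_{C\cup A}\to M_A
\]
in which any three consecutive maps form an exact triangle.  The six maps live in
the blocks indexed by $A\times C$, $B\times C$, $B\times A$, $C\times A$,
$C\times B$ and $A\times B$.  Since $k\le2$, two of the sets are singletons
$\{c\}$ and~$\{d\}$, with $c<d$.  So one of the maps, say $Z\to\Sigma X$, lives in
the block~$e_{dc}$.  It vanishes on $\MF(P',Z)$ because $e_{dc}P'=0$.  Hence it
comes from a map $Z^1\to X^0$ between the two-term complexes.  So the middle term
of the triangle $X\to Y\to Z$ is the cone of a degreewise split extension of
these complexes.  Lemma~\ref{lem:two-term} gives an exact triangle with the
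corresponding objects in~$\Tri$.  Rotating it, we get a periodic sequence as above
with~$L$ instead of~$M$.

By~\eqref{eq:Hom}, there are no non-zero maps between terms of this sequence that
are two steps apart.  By exactness, each of its six maps generates its morphism
module, so it is a unit times~$\gamma$.  Thus for disjoint $A$ and~$B$, the cone
of $\gamma\colon L_A\to L_{A\cup B}$ is~$L_B$, and the cone of
$\gamma\colon L_{A\cup B}\to L_B$ is~$L_{A^c}$.  This proves the last claim if $I$
and~$I^*$ are nested.  Otherwise, $I=\{i,l\}$ and $I^*=\{i,m\}$, and~$\gamma$
factors through~$L_{\{i\}}$.  The octahedral axiom gives an exact triangle
$\Sigma L_{\{m\}}\to\cone(\gamma)\to L_{\{l\}}\to L_{\{m\}}$.  It splits because
$\Tri(L_{\{l\}},L_{\{m\}})=0$.
\end{proof}

\subsection{Lattices}

Let $\Lat\defeq\add\bigoplus L_I$.  For $Y\in\Tri$, the groups
$N_I(Y)\defeq\Tri(L_I,Y)$ form a module~$N(Y)$ over~$\Lat$.

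\begin{definition}
An object $Y\in\Tri$ is a \emph{lattice} if $N(Y)$ is torsion-free.  Then we let
$V_{ij}(Y)\defeq e_{ij}(N(Y)\otimes\Q)$ and
$\Psi_{ij}Y\defeq e_{ij}N(Y)\subseteq V_{ij}(Y)$.
\end{definition}

A module over an order is also called a lattice if it is finitely generated and
torsion-free.  By~\eqref{eq:Hom}, $\Psi_{ij}Y$ is a graded lattice over
\[
  R_{ij}\defeq O_{ij}[u_l\mid l\neq i,j]\bigm/(u_l^2-f_l).
\]
The grading group is $(\Z/2)^k$, the homogeneous components are the
$e_{ij}N_I(Y)$ for $I\in\Face_{ij}$, and~$\gamma_{JI}$ acts as
$\prod_{l\in I\triangle J}u_l$.  The module $\Psi_{ij}L_I$ is free of rank one for
$I\in\Face_{ij}$ and zero otherwise.  All modules over~$R_{ij}$ will be graded.
Let $\pi\defeq\prod_{l\neq i,j}u_l$.

\begin{lemma}\label{lem:lattice}
Let~$Y$ be a lattice.
\begin{enumerate}
\item $N(Y)\cap V_{ij}(Y)=\pi\Psi_{ij}Y$.
\item $\Tri(Y,L)\cong\Hom_\Lat(N(Y),N(L))$ for all $L\in\Lat$.
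\item If $\Psi_{ij}Y$ has a non-zero free summand, then~$Y$ has a non-zero
  summand in~$\Lat$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $\gamma^*\colon N_I(Y)\to N_{I^*}(Y)$ has image $\pi e_{ij}N_I(Y)$,
which spans the part of $V_{ij}(Y)$ at~$I^*$.  Its cokernel is torsion-free
because $\cone(\gamma)\in\Lat$.

(2) Lemma~\ref{lem:duality} gives a natural isomorphism
$\Tri(Y,L_I)\cong\Hom(N_I(Y),\Zp)$.  Applying it to the objects of~$\Lat$ and
using the Yoneda Lemma, we also get
\begin{equation}\label{eq:injective}
  \Hom_\Lat(N,N(L_I))\cong\Hom(N_I,\Zp)
\end{equation}
for any $\Lat$-module~$N$.  Together, these give~(2).

(3) There are $I\in\Face_{ij}$, a map $x\colon L_I\to Y$ and a module map
$\varphi\colon\Psi_{ij}Y\to\Psi_{ij}L_I$ with $\varphi(e_{ij}x)=e_{ij}$.  By~(1),
$\varphi$ restricts to a map $N(Y)\cap V_{ij}(Y)\to N(L_I)$.  The domain is a
submodule of~$N(Y)$ with torsion-free quotient.  So this map extends to~$N(Y)$
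by~\eqref{eq:injective}, and it lifts to $y\colon Y\to L_I$ by~(2).  Then
$e_{ij}yx=e_{ij}$.  Hence $yx$ is a unit in the local ring $\Tri(L_I,L_I)$.
\end{proof}

\begin{proposition}\label{pro:detect}
If $k\le1$, then all lattices belong to~$\Lat$.  If $k=2$, then a lattice~$Y$
belongs to~$\Lat$ once $\Psi_{12}Y$ is free.
\end{proposition}

\begin{proof}
We split off all summands in~$\Lat$ and must show that the remaining lattice~$Y$
is zero.  By Lemma~\ref{lem:lattice}, $\Psi_{ij}Y$ is zero whenever it is
projective.  If $k\le1$, then each~$R_{ij}$ is a discrete valuation ring.  So
$N(Y)=0$ and hence $Y=0$.

Let $k=2$, so that $V_{12}=0$.  Suppose that $V_{ij}=0$ for some pair $(i,j)$.
For $I\in\Face_{ij}$, any map $L_I\to Y$ then vanishes on~$L_{I^*}$ and factors
through the cone in Proposition~\ref{pro:model}.  That is,
\begin{equation}\label{eq:generate}
  N_I=\gamma^*N_{I\setminus\{i\}}+\gamma^*N_{I\cup\{j\}}.
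\end{equation}
Assume $j\in\{1,2\}$, and let $m$ and~$l$ be the other two indices.  Apply~$e_{im}$
to~\eqref{eq:generate} for $I\in\Face_{ij}\cap\Face_{im}$.  The first summand
disappears.  So $\Psi_{im}Y=\Psi'\oplus u_j\Psi'$, where~$\Psi'$ is the sum of the
components whose index contains~$j$.  Since $f_i,f_m,f_l$ generate the maximal
ideal of~$S$, the ring $O_{im}[u_l]$ is a discrete valuation ring, and~$\Psi'$ is
free over it.  Hence $\Psi_{im}Y$ is free, so that $V_{im}=0$.  Similarly, if
$i\in\{1,2\}$ and $m\neq i,j$, then applying~$e_{mj}$ removes the second summand
in~\eqref{eq:generate} and shows $V_{mj}=0$.

Starting from $V_{12}=0$, these two rules give $V_{10}=V_{02}=0$.  Then they give
$V_{20}=V_{30}=0$ and $V_{01}=V_{03}=0$.  Thus $N_{\{0\}}$ and $N_{\{1,2,3\}}$
vanish, and $Y=0$ by Lemma~\ref{lem:Nakayama}.
\end{proof}

\subsection{Modules over a curve singularity}

Now let $k=2$.  We write $\Psi\defeq\Psi_{12}$, $u\defeq u_0$, $v\defeq u_3$ and
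\[
  R\defeq R_{12}=\Zp[u,v]\bigm/\bigl(\Phi_p(1+u^2),\Phi_p(1+v^2)\bigr).
\]
This is a local ring with maximal ideal $\mm=(u,v)$.  It is a hypersurface of
dimension~$1$ because $\Zp[u]/(\Phi_p(1+u^2))$ is a discrete valuation ring.  So it
is Gorenstein, and the second syzygy of a lattice~$M$ is isomorphic to~$M$ up to
free summands (\cite{Eisenbud}).

The ring $R\otimes\Q$ is a product over $a=1,\dotsc,p-1$, where $t=\zeta_p$ and
$s=\zeta_p^a$ in the $a$th factor.  There, the square of $w\defeq v/u$ is the unit
$(\zeta_p^a-1)/(\zeta_p-1)$, which is congruent to~$a$ modulo $\zeta_p-1$.  Let
$\tilde R_a\defeq\Zp[\zeta_p][u,w]$ in this factor, and let
$\tilde R\defeq\prod_a\tilde R_a$.  Graded lattices over~$\tilde R_a$ are free
because all non-zero graded ideals are powers of~$(u)$.  With $n\defeq2p-2$, we
have
\[
  \tilde R/u\tilde R=\prod_a\F_p[w]/(w^2-a)=\F_p[w]/(w^n-1).
\]
The monomials of degree $j\le n-1$ in $u,v$ are therefore linearly independent in
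$u^j\tilde R/u^{j+1}\tilde R$, and they span this space for $j=n-1$.  It follows
that $R\cap u^j\tilde R=\mm^j$ for $j\le n-1$.  Nakayama's Lemma gives
$\mm^{n-1}=u^{n-1}\tilde R$.

\begin{definition}
Let $D_j\defeq R+u^j\tilde R$ for $1\le j\le n-1$; in particular, $D_{n-1}=R$.
Let~$\Dat$ be the class of finite direct sums of degree shifts of the
modules~$D_j$ and~$\tilde R_a$.
\end{definition}

These modules have local endomorphism rings in degree~$0$, so that~$\Dat$ is
closed under retracts.

\begin{proposition}\label{pro:curve}
Let $K\to D$ be a map of $R$-lattices with $D\in\Dat$.  If
$\Ext^1_R(D',K)\to\Ext^1_R(D',D)$ is injective for all $D'\in\Dat$, then
$K\in\Dat$.
\end{proposition}

\begin{proof}
Since~$R$ is Gorenstein, $K$ embeds in a free module with torsion-free cokernel.
Adding this free module to~$D$, we get an extension of lattices
$K\into D\prto M$ that remains exact under $\Hom_R(D',-)$ for all $D'\in\Dat$.

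For any lattice~$X$ and $0\le j\le n-1$, let
$X_{(j)}\defeq\{x\in X\mid u^j\tilde Rx\subseteq X\}$.  Thus $X_{(n-1)}=X$ and
$X_{(j)}=\Hom_R(D_j,X)$ for $j\ge1$, and $X_{(0)}=\Hom_R(\tilde R,X)$ is the
largest $\tilde R$-submodule of~$X$.  Let $E_0X\defeq X_{(0)}/uX_{(0)}$.  For
$j\ge1$, multiplication by~$u^j$ embeds $X_{(j)}/X_{(j-1)}$ in~$E_0X$; call the
image~$E_jX$.  Then $E_jX+wE_jX\subseteq E_{j-1}X$.  Furthermore, $E_1X$ contains
no non-zero $w$-invariant subspace.  Indeed, if $X'\subseteq X_{(0)}$ is the
preimage of such a subspace, then $u^{-1}X'$ is an $\tilde R$-submodule of~$X$, so
that $X'\subseteq uX_{(0)}$.  All the sequences $E_jK\into E_jD\prto E_jM$ are
exact.

A non-zero ideal in $\F_p[w]/(w^n-1)$ contains a polynomial of degree $n-1$.
Hence $(D_j)_{(0)}=u^j\tilde R$.  So $E_0D_j=\F_p[w]/(w^n-1)$, and $E_iD_j$ for
$i\ge1$ is the space of polynomials of degree at most $j-i$.  We express this on
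$\mathbb P^1=\operatorname{Proj}\F_p[u,v]$.  Let $Z\subseteq\mathbb P^1$ be the
subscheme $w^n=1$, on which we trivialise $\mathcal O(1)$ by~$u$.  Let~$\mathcal G$
be the vector bundle with one summand $\mathcal O(j)$ for each summand~$D_j$
of~$D$.  Then $E_iD=H^0(\mathcal G(-i))$ for $i\ge1$, and $\mathcal G|_Z$ is a
summand of~$E_0D$.  This gives a map of sheaves $\mathcal G\to E_0M$.

Let $\mathcal K(-1)\subseteq\mathcal G(-1)$ be the subsheaf generated by~$E_1K$.
It maps to zero in~$E_0M$, so that $H^0(\mathcal K(-i))\subseteq E_iK$ for
$i\ge1$.  Equality holds because $u^{i-1}E_iK$ and $v^{i-1}E_iK$ lie in~$E_1K$.
Since $\mathcal K(-1)$ is globally generated,
$\mathcal K\cong\bigoplus_\nu\mathcal O(j_\nu)$ with $1\le j_\nu\le n-1$.  We may
choose the basis to be homogeneous for the $(\Z/2)^2$-grading.  In particular,
$H^1(\mathcal K(-1))=0$, so that $H^0((\mathcal G/\mathcal K)(-1))=E_1M$.  The
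sections of this sheaf that are supported on~$Z$ form a $w$-invariant subspace
of~$E_1M$, so they vanish.  Therefore, $\mathcal G/\mathcal K$ is locally free
along~$Z$, and $\mathcal K|_Z$ embeds in~$E_0K$.

Lift the basis of~$\mathcal K$ to homogeneous elements of the
groups~$K_{(j_\nu)}$, that is, to maps from shifts of~$D_{j_\nu}$ to~$K$.  Graded
modules over $\tilde R/u\tilde R$ are semisimple.  So $\mathcal K|_Z$ has a graded
complement in~$E_0K$, which we lift to a map from a sum of shifts of
the~$\tilde R_a$.  Altogether, we get a map $D''\to K$ with $D''\in\Dat$ that is
bijective on~$E_i$ for all $i\ge0$.  It is bijective on $D''_{(0)}$ by Nakayama's
Lemma, and then on all $D''_{(i)}$ by induction.
\end{proof}

\subsection{The invariant}

We still assume $k=2$.  The next lemma realises $R$-lattices by objects of~$\Tri$.

\begin{lemma}\label{lem:realise}
For each $R$-lattice~$M$, there is a lattice $E=E(M)\in\Tri$ with the following
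properties.
\begin{enumerate}
\item $\Psi E\cong M$, and $\Psi\Sigma E$ is a degree shift of a second syzygy
  of~$M$.
\item For any lattice~$Y$, each map $M\to\Psi Y$ lifts to a map $E\to Y$.
\item For lattices~$Y$, there is a natural embedding
  $\Ext^1_R(M,\Psi Y)\into\Tri(\Sigma^{-1}E,Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lift a free presentation of~$M$ to a map $\varphi\colon L^1\to L^0$ between sums
of objects~$L_I$ with $I\in\Face_{12}$.  Let $\gamma\colon L^{1*}\to L^1$ be the
sum of the maps $L_{I^*}\to L_I$, and let $E\defeq\cone(\varphi\gamma)$.  The map
$N(\varphi\gamma)$ factors as
\[
  N(L^{1*})\prto\Psi L^{1*}\cong\pi\Psi L^1\xrightarrow{\varphi}\pi\Psi L^0
  =N(L^0)\cap V_{12}(L^0)\subseteq N(L^0).
\]
Its cokernel is torsion-free because~$M$ is.  So~$E$ is a lattice by the long
exact sequence.  Since $V_{12}(\Sigma L^{1*})=0$, we get
$N(E)\cap V_{12}(E)\cong\pi M$.  Hence $\Psi E\cong M$ by
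Lemma~\ref{lem:lattice}.  Since $V_{12}(\Sigma L^0)=0$, the module
$\Psi\Sigma^{-1}E$ is the kernel of $\Psi L^{1*}\to\Psi L^0$.  This proves~(1).

A map $M\to\Psi Y$ comes from some $x\colon L^0\to Y$ with $e_{12}x\varphi=0$.
Then $x\varphi\gamma=0$, so that~$x$ extends to~$E$.  This proves~(2).

Finally, $\Tri(\Sigma^{-1}E,Y)$ contains the cokernel of
$\Tri(L^0,Y)\to\Tri(L^{1*},Y)$.  The image of
$\gamma^*\colon\Tri(L^1,Y)\to\Tri(L^{1*},Y)$ is $\Hom_R(\Psi L^1,\Psi Y)$.  So this
cokernel contains the cokernel of
$\Hom_R(\Psi L^0,\Psi Y)\to\Hom_R(\Psi L^1,\Psi Y)$, which contains
$\Ext^1_R(M,\Psi Y)$.
\end{proof}

\begin{definition}
If $k=2$, let $\Cat(G)$ be the class of lattices~$Y$ with $\Psi Y\in\Dat$.  If
$k\le1$, let $\Cat(G)$ be the class of all lattices.
\end{definition}

\begin{theorem}\label{the:cyclic}
Let~$G$ be cyclic of order dividing~$p^2$.
\begin{enumerate}
\item The class $\Cat(G)$ contains~$P_G$, is closed under suspension, and is equal
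  to $\add C_G$ in $\Tri_p(G)$ for some compact $C_G\in\Boot^G$.
\item Let $Y\to C_0\to X\to\Sigma Y$ be an exact triangle with $C_0\in\Cat(G)$.  If
  $\Tri(C',C_0)\to\Tri(C',X)$ is surjective for all $C'\in\Cat(G)$, then
  $Y\in\Cat(G)$.
\item The classes $\Cat(G)$ are preserved by group isomorphisms, restriction and
  induction between such groups.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) For $k\le1$, this follows from Proposition~\ref{pro:detect}.  For $k=2$,
let~$C_G$ be the sum of all~$L_I$ and of the~$E(M)$ for the finitely many
indecomposable $M\in\Dat$.  After clearing denominators, these are cones of
morphisms in~$\Boot^G$.  Both $C_G$ and~$\Sigma C_G$ belong to $\Cat(G)$ by
Lemma~\ref{lem:realise} and the periodicity of syzygies.

Conversely, let $Y\in\Cat(G)$.  Lemma~\ref{lem:realise} gives a map $E\to Y$ with
$E\in\add C_G$ that is bijective on~$\Psi$.  Choose $L\in\Lat$ and a map $L\to Y$
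that is surjective on~$N$.  In the exact triangle $Z\to E\oplus L\to Y\to\Sigma Z$,
we have $N(Z)\subseteq N(E\oplus L)$, so that~$Z$ is a lattice.  By
Lemma~\ref{lem:lattice}.(1), $\Psi Z$ is the kernel of
$\Psi E\oplus\Psi L\to\Psi Y$, which is free.  So $Z\in\Lat$ by
Proposition~\ref{pro:detect}.  The map $Y\to\Sigma Z$ vanishes on~$N$, so it is
zero by Lemma~\ref{lem:lattice}.(2).  Thus~$Y$ is a retract of $E\oplus L$.

(2) The maps $\Tri(C',Y)\to\Tri(C',C_0)$ are injective for all $C'\in\Cat(G)$.
Taking $C'=L_I$ shows that~$Y$ is a lattice.  If $k=2$, we also take
$C'=\Sigma^{-1}E(M)$ for $M\in\Dat$.  By Lemma~\ref{lem:realise}.(3), the map
$\Psi Y\to\Psi C_0$ satisfies the hypothesis of Proposition~\ref{pro:curve}.  So
$\Psi Y\in\Dat$.

(3) An automorphism of~$G$ preserves $P_j$, $\iota_j$ and~$\rho_j$.  Hence it
preserves each~$L_I$ up to isomorphism, and each block~$e_{ij}$.  For $k=2$, it
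therefore induces an automorphism of the category of free graded $R$-modules that
fixes the objects.  This preserves~$\Dat$ because
$\tilde R=\{r\mid r\mm^{n-1}\subseteq\mm^{n-1}\}$ and $D_j=R+\mm^j\tilde R$ are
defined in terms of the radical.

A proper subgroup~$H$ has order at most~$p$, so that $\Cat(H)$ is the class~$\Lat$
for~$H$.  Induction maps it into the class~$\Lat$ for~$G$ because it preserves
$P_j$, $\iota_j$ and~$\rho_j$.  By adjointness, restriction maps lattices to
lattices.
\end{proof}

\section{Groups with small cyclic Sylow subgroups}
\label{sec:positive}

We pass from cyclic $p$-groups to general groups by Brauer induction, and then
assemble the primes.  A subgroup is \emph{$p$-elementary} if it has the form
$E=H\times Q$ with a $p$-group~$Q$ and a cyclic group~$H$ of order prime to~$p$.
Define
\[
  \Theta_E\colon\KK^G\to\KK^Q,\qquad X\mapsto H\ltimes\Res_E X.
\]
By the Green--Julg Theorem, its left adjoint is $\Theta_E^\vdash=\Ind_E^G\circ\tau$,
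where~$\tau$ lets~$H$ act trivially.

\begin{lemma}\label{lem:Brauer}
Any $Y\in\Tri_p(G)$ belongs to $\add\bigoplus_E\Theta_E^\vdash\Theta_EY$, where~$E$
runs through the $p$-elementary subgroups.
\end{lemma}

\begin{proof}
Let $\varepsilon_H\in\Rep(H)\otimes\Zp$ be the idempotent whose character is the
characteristic function of the set of generators of~$H$.  Then
$1=\sum_{K\subseteq H}[H:K]^{-1}\Ind_K^H\varepsilon_K$.  Together with Brauer's
Theorem (\cite[Theorem 18]{Serre}), this gives
$1=\sum_E\Ind_E^G(\varepsilon_H\chi_E)$ with $\chi_E\in\Rep(E)\otimes\Zp$.  So~$Y$
is a retract of $\bigoplus_E\Ind_E^G(\varepsilon_H\Res_EY)$.

It remains to show that $\varepsilon_HZ$ is a retract of $\tau(H\ltimes Z)$ for
$Z\in\Tri_p(E)$.  The correspondences $H\ltimes Z$ and $\ell^2(H,Z)$ from the two
Green--Julg adjunctions give natural maps $Z\to\tau(H\ltimes Z)\to Z$.  Their
composite~$c$ is the sum of the automorphisms by which the elements of~$H$ act
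on~$Z$.  If~$Z$ is a generator $\CONT(E/E')$ with $H\subseteq E'$, then $c=|H|$.
For all other generators, $\varepsilon_HZ=0$.  By the Five Lemma, $c$ is invertible
on $\varepsilon_HZ$ for all~$Z$.
\end{proof}

\begin{lemma}\label{lem:integral}
Let~$Q$ be a cyclic $p$-group and let $X\in\Boot^Q$ be compact.  There is a compact
object~$X'$ that is isomorphic to~$X$ in $\Tri_p(Q)$ and belongs to
$\add(P_Q\oplus\Sigma P_Q)$ in $\Tri_\ell(Q)$ for all primes $\ell\neq p$.
\end{lemma}

\begin{proof}
Let $X[1/p]$ be the tensor product of~$X$ with the UHF algebra of
type~$p^\infty$.  The ring~\eqref{eq:hereditary} for~$Q$ is a product of Dedekind
domains.  So the invariant of $X[1/p]$ is the sum of a projective module and a
finite one.  Accordingly, $X[1/p]\cong X_0\oplus Z$, where
$X_0\in\add(P_Q\oplus\Sigma P_Q)[1/p]$ and $m\cdot\mathrm{id}_Z=0$ for some~$m$
prime to~$p$.  The cone of $X\to X[1/p]$ is $p$-power torsion, so that~$m$ is
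invertible on it.  Hence the inclusion of~$Z$ lifts to a map $Z\to X$.  For the
same reason, $Z$ is a retract of the cone of $m\cdot\mathrm{id}_X$, so that it is
compact.  Let $X'\defeq\cone(Z\to X)$.
\end{proof}

\begin{theorem}\label{the:positive}
Let~$G$ be a finite group.  Suppose that, for each prime~$p$, the Sylow
$p$-subgroups of~$G$ are cyclic of order at most~$p^2$.  Then~$G$ has a finite
UCT.
\end{theorem}

\begin{proof}
For each $p$-subgroup~$Q$, take~$C_Q$ from Theorem~\ref{the:cyclic} and modify it
by Lemma~\ref{lem:integral}.  Let
\[
  C\defeq P_G\oplus\Sigma P_G\oplus\bigoplus_{p\mid |G|}\ \bigoplus_{E=H\times Q}
  \Theta_E^\vdash C_Q,
\]
where~$E$ runs through the $p$-elementary subgroups.

Fix any prime~$p$ and work in~$\Tri_p$.  Let $E=H\times Q$ be $p$-elementary.  Then
$\Theta_E^\vdash\Cat(Q)\subseteq\add C$; if $p\nmid|G|$, this holds because~$Q$ is
trivial.  We claim that $\Theta_EC\in\Cat(Q)$.  The summands of~$C$ for the other
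primes lie in $\add(P_G\oplus\Sigma P_G)$, and $\Theta_EP_G\in\add P_Q$.  Now let
$E'=H'\times Q'$ be $p$-elementary.  Each intersection $E\cap gE'g^{-1}$ is a
product $H''\times Q''$ with $H''\subseteq H$ and $Q''\subseteq Q$.  The Mackey
formula shows that $\Theta_E\Theta_{E'}^\vdash C_{Q'}$ is a sum of objects
$\Ind_{Q''}^Q\Res_{Q''}({}^gC_{Q'})$.  These lie in $\Cat(Q)$ by
Theorem~\ref{the:cyclic}.(3).

Let~$X$ be compact.  Choose an exact triangle $Y\to C_0\to X\to\Sigma Y$ with
$C_0\in\add(C\oplus\Sigma C)$ such that $FC_0\to FX$ is surjective.  By
adjointness and the previous paragraph, $\Theta_E$ maps it to a triangle as in
Theorem~\ref{the:cyclic}.(2).  So $\Theta_EY\in\Cat(Q)$ for all~$E$.
Lemma~\ref{lem:Brauer} gives $Y\in\add C$ in $\Tri_p(G)$.  Thus $FY\otimes\Zp$ is
projective for each prime~$p$.  Since~$FY$ is finitely generated, it is
projective.  Now apply Proposition~\ref{pro:length}.(2).
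\end{proof}

\begin{corollary}\label{cor:classify}
In this situation, $F$ induces a bijection between $\KK^G$-equivalence classes
in~$\Boot^G$ and isomorphism classes of countable graded $\Lambda$-modules of
projective dimension at most~$1$.  Two pointwise outer actions of~$G$ on stable
Kirchberg algebras that belong to~$\Boot^G$ are cocycle conjugate if and only if
their invariants are isomorphic.
\end{corollary}

\begin{proof}
An isomorphism of invariants lifts by~\eqref{eq:UCT}, and the cone of the lifting
is zero.  A projective resolution of length~$1$ lifts to a map between projective
objects, whose cone realises the module.  James Gabe and G\'abor Szab\'o
(\cite{GS}) show that such actions are cocycle conjugate if and only if they are
$\KK^G$-equivalent.
\end{proof}

\section{Obstructions to a finite UCT}
\label{sec:negative}

We show that a finite UCT restricts the module categories of certain orders.  Then
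we exhibit families of modules that violate this restriction.  We fix a subgroup
$H\subseteq G$ and a finite $H$-set~$U$, and let
\[
  L\defeq\CONT(U),\qquad A\defeq\KK^H_0(L,L).
\]
Lemma~\ref{lem:duality} gives a bimodule isomorphism $A\cong\Hom(A,\Z)$.  Hence any
$A$-lattice is a syzygy in a doubly infinite exact complex of finitely generated
free modules.

\subsection{Lattices in the derived category}

\begin{proposition}\label{pro:level}
Suppose that~$G$ has a finite UCT.  There is a bounded complex~$Z$ of $A$-modules
with finitely generated cohomology such that each $A$-lattice is, in the derived
category, a retract of the cone of a morphism in $\add Z$.
\end{proposition}

\begin{proof}
Let~$C$ yield a UCT.  Put $\tilde L\defeq\Ind_H^GL$ and
$\tilde A\defeq\KK^G_0(\tilde L,\tilde L)$.  The Mackey formula gives $A$-bimodule
maps $A\to\tilde A\to A$ whose composite is the identity.  Consider the functor
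$\Xi\defeq\mathbb R\!\Hom_\Lambda(F\tilde L,-)$ to the derived category of~$A$.  It
has cohomological dimension at most~$1$ by Proposition~\ref{pro:length}.  The
Ext-groups in~\eqref{eq:UCT} for $\KK^G_*(\tilde L,\tilde L)$ are finite subgroups
of a torsion-free group, so they vanish.  Thus $\Xi(F\tilde L)\cong\tilde A$.  Let
$Z\defeq\Xi(\Lambda\oplus\Sigma\Lambda)$.

Let~$M$ be a lattice.  Choose an exact complex~$T^\bullet$ of finitely generated
free modules with $M=\operatorname{coker}(T^{-1}\to T^0)=\ker(T^1\to T^2)$.
Let~$L^\bullet$ be the corresponding complex over $\add L$, and let
$X\defeq\cone(L^{-1}\to L^0)$.  The map $L^0\to L^1$ factors through~$X$.  The
composite $X\to L^1\to L^2$ vanishes because it vanishes on~$L^0$ and
$\KK^H_1(L,L)=0$.  So we have chain maps $L^{\le0}\to X\to L^{\ge1}[1]$.

Apply $\Xi\circ F\circ\Ind_H^G$.  We may compute~$\Xi$ termwise on the two outer
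complexes because it has finite cohomological dimension and their terms are
acyclic for it.  We get maps
\[
  M\simeq T^{\le0}\to T^{\le0}\otimes_A\tilde A\to\Xi(F\Ind_H^G X)\to
  T^{\ge1}[1]\otimes_A\tilde A\to T^{\ge1}[1]\simeq M,
\]
whose composite is the identity.  The module $F\Ind_H^GX$ has a resolution of
length~$1$ by finitely generated projective modules.  So $\Xi(F\Ind_H^GX)$ is the
cone of a morphism in $\add Z$.
\end{proof}

Fix a prime~$p$.  Let~$W$ be the localisation of $\bigcup_{p\nmid n}\Z[\zeta_n]$
at a prime over~$p$.  This is a discrete valuation ring with uniformiser~$p$ and
residue field~$\bar\F_p$.  Any lattice over $A_W\defeq A\otimes W$ has the form
$M'\otimes_{\Z[\zeta_n]}W$ for a lattice~$M'$ over $A\otimes\Z[\zeta_n]$ with
$p\nmid n$.  So it is a summand of $M'\otimes_\Z W$.  Therefore,
Proposition~\ref{pro:level} also holds for~$A_W$, with $Z\otimes W$ instead of~$Z$.

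\subsection{Families of modules}

A \emph{family} is an $A_W[a,b]$-module~$\mathcal M$ that, as a $W[a,b]$-module,
has the form $M_0[a,b]$ for a $W$-module~$M_0$ of finite length.  For
$(a_0,b_0)\in W^2$, let $\alpha\defeq a-a_0$, $\beta\defeq b-b_0$ and
$M\defeq\mathcal M/(\alpha,\beta)$.  The two connecting maps compose to a morphism
\[
  \delta_{\mathcal M}\colon M\to(\mathcal M/\alpha)[1]\to\mathcal M[2]
\]
in the derived category.  Composing it with $\mathcal M\to M$, we get a class
$\omega\in\Ext^2_{A_W}(M,M)$.

\begin{proposition}\label{pro:family}
If~$G$ has a finite UCT, then for each family there is a point $(a_0,b_0)$ with
$\omega=0$.
\end{proposition}

\begin{proof}
Choose an extension $\mathcal N\into A_W[a,b]^r\prto\mathcal M$.  The groups
$\Hom(Z,\mathcal N[i])$ for $0\le i\le2$, taken in the derived category of~$A_W$,
are finitely generated $W[a,b]$-modules.  The localisation of $W[a,b]$ at~$(p)$ is
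a discrete valuation ring.  So there is $d\notin pW[a,b]$ such that, over
$B\defeq W[a,b][1/d]$, these modules become direct sums of copies of $B$
and~$B/p^j$.  Choose $(a_0,b_0)$ so that $d(a_0,b_0)$ is a unit, and invert~$d$
everywhere.  This does not change $M$ or~$\omega$.

Now $\alpha,\beta$ is a regular sequence on the modules $\Hom(Z,\mathcal N[i])$,
as well as on $\mathcal M$ and~$\mathcal N$.  The quotient
$N\defeq\mathcal N/(\alpha,\beta)$ is the kernel of $A_W^r\to M$, so it is a
lattice.  The long exact sequences show that both connecting maps
$N\to(\mathcal N/\alpha)[1]$ and $\mathcal N/\alpha\to\mathcal N[1]$ vanish under
$\Hom(Z,-)$.

By Proposition~\ref{pro:level}, $N$ is a retract of the cone~$N'$ of a map
$Z_1\to Z_0$ in $\add Z$.  The map $N'\to N\to(\mathcal N/\alpha)[1]$ vanishes
on~$Z_0$, so it factors through~$Z_1[1]$.  Its composite with
$(\mathcal N/\alpha)[1]\to\mathcal N[2]$ is therefore zero.  Thus
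$\delta_{\mathcal N}=0$.

By naturality of~$\delta$, the composite of~$\delta_{\mathcal M}$ with
$\mathcal M[2]\to\mathcal N[3]$ vanishes.  So~$\delta_{\mathcal M}$ lifts to
$(A\otimes B)^r[2]$.  But $A\otimes B\cong\Hom_W(A_W,B)$ gives
$\Ext^2_{A_W}(M,A\otimes B)\cong\Ext^2_W(M,B)=0$.  Hence $\delta_{\mathcal M}=0$
and $\omega=0$.
\end{proof}

We detect~$\omega$ by restricting a family along a homomorphism from a polynomial
ring to~$A_W$.

\begin{lemma}\label{lem:Jacobian}
Let~$S_0$ be a polynomial ring over~$W$ and let~$R_0$ be a quotient of finite
length.  Let $\xi\in R_0[a]$ and $\eta\in R_0[b]$, and let $S_0[x_1,x_2]$ act on
$\mathcal M=R_0[a,b]$ by $x_1=\xi$ and $x_2=\eta$.  If
$\xi'(a_0)\eta'(b_0)\neq0$, then $\omega\neq0$ in $\Ext^2_{S_0[x_1,x_2]}(M,M)$.
\end{lemma}

\begin{proof}
Lift $\xi(a_0)$ and~$\eta(b_0)$ to~$S_0$ and subtract them from $x_1$ and~$x_2$.
So we may assume that $x_1$ and~$x_2$ act by zero on $M=R_0$.  The class~$\omega$
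is the restriction of the corresponding class in
$\Ext^2_{R_0[x_1,x_2]}(M,M)\cong R_0$.  Comparing the Koszul complexes on $x_1,x_2$
and on $\alpha,\beta$ shows that the latter class is $\pm\xi'(a_0)\eta'(b_0)$.  The
restriction map is injective: it is the inclusion of the summand
$\Hom_{S_0}(R_0,R_0)\otimes\bigwedge^2W^2$ in
\[
  \Ext^*_{S_0[x_1,x_2]}(M,M)\cong\Ext^*_{S_0}(R_0,R_0)\otimes
  \textstyle\bigwedge^*W^2.\qedhere
\]
\end{proof}

\begin{theorem}\label{the:negative}
Let~$G$ be a finite group with a finite UCT.  Then its Sylow $p$-subgroups for
odd~$p$ are cyclic of order at most~$p^2$.  Its Sylow $2$-subgroups are cyclic of
order at most~$8$ or isomorphic to $\Z/2\times\Z/2$.
\end{theorem}

\begin{proof}
Otherwise, $G$ has a subgroup~$H$ that is $\Z/p^3$ or $\Z/p\times\Z/p$ with odd~$p$,
or~$\Z/16$, or non-cyclic of order~$8$.  Here we use that a non-cyclic $p$-group
contains $\Z/p\times\Z/p$ or is a generalised quaternion group.  In each case, we
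construct a family with $\omega\neq0$ at all points, which contradicts
Proposition~\ref{pro:family}.  We use the notation of Example~\ref{exa:cyclic} and
Lemma~\ref{lem:Jacobian}.

Let $H=\Z/16$ and $L=P_2$, so that $A=\Z[s,t]/(s^4-1,t^4-1)$.  Let $S_0=W$ and
$R_0=W/8$.  We get a family $R_0[a,b]$ with $s=1+2a$ and $t=1+2b$.  Here
$\xi'\eta'=4\neq0$.

Let~$H$ be non-cyclic of order~$8$.  It has a central subgroup~$K$ of order~$2$
with $H/K\cong\Z/2\times\Z/2$.  For $L=\CONT(H/K)$, we get
\[
  A=\Rep(K)[H/K]\cong\Z[x_1,x_2,x_3]/(x_i^2-2x_i).
\]
Let $R_0\defeq W[e]/(2e,e^2-4)\cong W/8\oplus\bar\F_2\cdot e$.  The polynomial
$x(r)\defeq2r^2+(r^2+r)e$ satisfies $x(r)^2=4r^2=2x(r)$ in $R_0[r]$.  So we get a
family $R_0[a,b]$ with $x_1=x(a)$, $x_2=x(b)$ and $x_3=x(\zeta_3)=2\zeta_3^2-e$.
The map $S_0=W[x_3]\to R_0$ is surjective, and
$\xi'\eta'=(4a+e)(4b+e)=4\neq0$.

Let $H=\Z/p^3$ with odd~$p$ and $L=P_1\oplus P_2$.  Let $S_0=W[u]$ and
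$R_0\defeq S_0/(u^2-p,u^3)$.  Take one copy of $R_0[a,b]$ for each of $P_1$
and~$P_2$.  Let $\iota_2$ and~$\rho_2$ act by~$u$, and let $s=1+au$ and $t=1+bu$ on
both copies.  Then $s^p=t^p=1$, so that $\Phi_{p^2}(s)=\Phi_{p^2}(t)=p=u^2$.  Hence
this is a family.  Map $W[u,x_1,x_2]$ to~$A_W$ by $u\mapsto\iota_2+\rho_2$,
$x_1\mapsto s$ and $x_2\mapsto t$.  Since~$2$ is invertible, the diagonal copy of
$R_0[a,b]$ is a direct summand of the restricted family.  On it,
$\xi'\eta'=u^2\neq0$.

Finally, let $H=\Z/p\times\Z/p$ with odd~$p$.  Let~$L$ be the exterior tensor
square of $P_0\oplus P_1\in\KK^{\Z/p}$.  Then $A=A_1\otimes A_1$, where~$A_1$ is the
endomorphism ring of $P_0\oplus P_1$.  Take one copy of $\bar\F_p[u,a]/(u^2)$ for
each of $P_0$ and~$P_1$.  Let $\iota_1$ and~$\rho_1$ act by~$u$.  Let
$(s,t)=(1+au,1)$ on the first copy and $(s,t)=(1,1+au)$ on the second.  This is an
$A_1$-module because $\Phi_p(1+au)=0=u^2$.  Its tensor product over~$\bar\F_p$ with
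a second such module, in variables $u'$ and~$b$, is a family.  Map $u$ and~$x_1$ to
$\iota_1+\rho_1$ and~$st$ in the first factor of~$A$, and map $u'$ and~$x_2$ to the
same elements in the second.  The tensor product of the diagonals is a direct
summand of the restricted family.  It has the form in Lemma~\ref{lem:Jacobian},
with $R_0=\bar\F_p[u,u']/(u^2,u'^2)$ and $\xi'\eta'=uu'\neq0$.
\end{proof}

\begin{corollary}
Let~$G$ be a finite group whose Sylow $2$-subgroups are neither $\Z/8$ nor
$\Z/2\times\Z/2$; for instance, $G$ may have odd order.  Then~$G$ has a finite UCT
if and only if all its Sylow subgroups are cyclic and its order is cube-free.
\end{corollary}

\begin{proof}
Combine Theorems \ref{the:positive} and~\ref{the:negative}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Auslander} M. Auslander, \emph{Representation dimension of Artin
algebras}, Queen Mary College Mathematics Notes, London, 1971.

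\bibitem{BEL} U. Bunke, A. Engel and M. Land, \emph{A stable $\infty$-category for
equivariant KK-theory}, arXiv:2102.13372.

\bibitem{DellAmbrogio} I. Dell'Ambrogio, \emph{Equivariant Kasparov theory of
finite groups via Mackey functors}, J. Noncommut. Geom. \textbf{8} (2014),
837--871.

\bibitem{DSS} I. Dell'Ambrogio, G. Stevenson and J. \v S\v tov\'\i\v cek,
\emph{Gorenstein homological algebra and universal coefficient theorems}, Math. Z.
\textbf{287} (2017), 1109--1155.

\bibitem{Dieterich} E. Dieterich, \emph{Group rings of wild representation type},
Math. Ann. \textbf{266} (1983), 1--22.

\bibitem{DK} Yu. A. Drozd and V. V. Kirichenko, \emph{On quasi-Bass orders}, Izv.
Akad. Nauk SSSR Ser. Mat. \textbf{36} (1972), 328--370.

\bibitem{Eisenbud} D. Eisenbud, \emph{Homological algebra on a complete
intersection, with an application to group representations}, Trans. Amer. Math.
Soc. \textbf{260} (1980), 35--64.

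\bibitem{GS} J. Gabe and G. Szab\'o, \emph{The dynamical Kirchberg--Phillips
theorem}, Acta Math. \textbf{232} (2024), 1--77.

\bibitem{IW} O. Iyama and M. Wemyss, \emph{Reduction of triangulated categories and
maximal modification algebras for $cA_n$ singularities}, J. Reine Angew. Math.
\textbf{738} (2018), 149--202.

\bibitem{Jones} A. Jones, \emph{Groups with a finite number of indecomposable
integral representations}, Michigan Math. J. \textbf{10} (1963), 257--261.

\bibitem{Koehler} M. K\"ohler, \emph{Universal coefficient theorems in equivariant
KK-theory}, Ph.D. thesis, Universit\"at G\"ottingen, 2010.

\bibitem{Leuschke} G. J. Leuschke, \emph{Endomorphism rings of finite global
dimension}, Canad. J. Math. \textbf{59} (2007), 332--342.

\bibitem{MNa1} R. Meyer and G. Nadareishvili, \emph{A universal coefficient theorem
for actions of finite groups on C*-algebras}, J. Math. Sci. Univ. Tokyo
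\textbf{33} (2026), 21--47; arXiv:2406.11787.

\bibitem{MNa2} R. Meyer and G. Nadareishvili, \emph{A universal coefficient theorem
for actions of finite cyclic groups of square-free order on C*-algebras},
arXiv:2604.12529.

\bibitem{MN} R. Meyer and R. Nest, \emph{Homological algebra in bivariant K-theory
and other triangulated categories.~I}, arXiv:math/0702146.

\bibitem{Oppermann} S. Oppermann, \emph{Lower bounds for Auslander's representation
dimension}, Duke Math. J. \textbf{148} (2009), 211--249.

\bibitem{RS} J. Rosenberg and C. Schochet, \emph{The K\"unneth theorem and the
universal coefficient theorem for Kasparov's generalized K-functor}, Duke Math. J.
\textbf{55} (1987), 431--474.

\bibitem{Serre} J.-P. Serre, \emph{Linear representations of finite groups},
Graduate Texts in Mathematics 42, Springer, 1977.

\end{thebibliography}

\end{document}
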